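\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\numberwithin{equation}{section}

\title{An elementary proof of the analytic non-integrability of the Rattleback problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give an elementary proof of the theorem of Dullin and Tsygvintsev that the ellipsoidal rattleback has no additional analytic first integral. For a triaxial ellipsoid the result follows from one $2\times2$ determinant, and their hyperbolicity hypothesis is not needed. The remaining case of a spheroid is settled by a short monodromy argument.
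\end{abstract}

\section{Introduction}

A rattleback is a convex top with a preferred sense of rotation. Started the other way, it begins to rock and then turns back. Walker \cite{Walker} traced this asymmetry to the equations linearized at a vertical rotation, which were studied further in \cite{Bondi,Kar,Markeev}. Numerical work shows that the global dynamics can be chaotic \cite{BM,GG}. Dullin and Tsygvintsev \cite{DT} used the monodromy of a complex orbit to study the absence of an additional analytic first integral. We show that, unless two semi-axes of the body coincide, Walker's linearization already decides this question.

The body is an ellipsoid with semi-axes $b_1,b_2,b_3$ along $e_1,e_2,e_3$, and with center of mass at its center. Put $B=\diag(b_1^2,b_2^2,b_3^2)$. The inertia matrix divided by the mass is the positive definite matrix $\Theta=\diag(\Sigma,\Sigma_{33})$, where $\Sigma=(\Sigma_{ij})_{i,j\le2}$ is symmetric. We write $\ip{\,}{\,}$ for the bilinear scalar product and $[\,,\,]$ for the cross product. A scalar added to a matrix stands for a multiple of the identity.

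Let $\omega$ be the angular velocity and $\gamma$ the vertical vector. The contact point $r$ and the inertia matrix $U$ about it are
\[
r=-B\gamma/s,\qquad s^2=\ip{\gamma}{B\gamma},\qquad U=\Theta+\ip rr-r\otimes r .
\]
After the double cross products are expanded, the equations of motion \cite{DT,GH} read
\begin{equation}\label{EQ}
U\dot\omega+[\omega,U\omega]+\ip r{\dot r}\,\omega-\ip r\omega\,\dot r=g[r,\gamma],\qquad \dot\gamma=[\gamma,\omega].
\end{equation}
As in \cite{DT}, we assume throughout that
\begin{equation}\label{cond}
\Sigma_{12}>0,\quad \delta:=\Sigma_{11}+\Sigma_{22}-\Sigma_{33}>0,\quad b_1>b_2>0,\quad b_3>0,\quad g>0 .
\end{equation}
The system is holomorphic on the connected manifold
\[
\cP=\{(\omega,\gamma,s)\in\C^7:\ s^2=\ip\gamma{B\gamma},\ s\ne0,\ \det U\neq0\}.
\]
It preserves the energy $H=\frac12\ip\omega{U\omega}+gs$ and the geometric integral $G=\ip\gamma\gamma$. Any integral that is analytic in $(\omega,\gamma,s)$ in the sense of \cite{DT} is holomorphic on $\cP$.

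To state the hypothesis of \cite{DT}, put
\[
\xi=\frac{(1,i)^T}{\sqrt{b_1^2-b_2^2}},\qquad r_0=-\diag(b_1^2,b_2^2)\,\xi,\qquad \kappa=\Sigma_{33}+b_1^2+b_2^2,
\]
and $d=\det\Sigma+\ip{r_0}{\Sigma r_0}$. Note that $\operatorname{Im}d=2\Sigma_{12}b_1^2b_2^2/(b_1^2-b_2^2)\neq0$. Let $\lambda_1,\lambda_2,\lambda_3$ be the roots of
\begin{equation}\label{cubic}
P(\lambda)=(\lambda+1)\big((\lambda^2-1)d+\kappa\delta-b_3^2\ip\xi{\Sigma r_0}\big)-b_3^2\delta .
\end{equation}
The \emph{hyperbolicity condition} is that
\begin{equation}\label{hyp}
\operatorname{Im}\lambda_1,\ \operatorname{Im}\lambda_2,\ \operatorname{Im}\lambda_3\quad\text{are non-zero and pairwise different.}
\end{equation}

Section \ref{s:inv} introduces two invariant manifolds. Section \ref{s:tri} treats the triaxial case $b_3\ne b_1,b_2$. Sections \ref{s:var} and \ref{s:sph} are needed only for the spheroids $b_3=b_1$ and $b_3=b_2$. Together they prove the following.

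\begin{thm}\label{main}
Assume \eqref{cond}. If $b_3\in\{b_1,b_2\}$, assume also \eqref{hyp}. Then every first integral of \eqref{EQ} that is holomorphic on $\cP$ is functionally dependent on $H$ and $G$.
\end{thm}

\subsection*{Relation to the original theorem}

Theorem 1 of \cite{DT} assumes \eqref{hyp} for all values of $b_3$, so it is contained in Theorem \ref{main}. The manifold $\cM$, the orbit $\Gamma$ and the use of its symmetry $p\mapsto-p$ below are taken from \cite{DT}, but we use none of the results of that paper.

In \cite{DT} the $\lambda_j$ are the eigenvalues of a residue matrix, which we recompute in Proposition \ref{p:exp}. The coefficients printed in formula (3.10) of the arXiv version contain a misprint: $\Psi_n$ and $\Psi_d$ must be exchanged, and the terms with $\Psi_d$ must change sign. The corrected cubic is \eqref{cubic}, and it agrees with the numerical example in Section 6 of \cite{DT}.

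\section{The invariant manifolds}\label{s:inv}

We identify vectors orthogonal to $e_3$ with elements of $\C^2$, and use $B$ also for its upper $2\times2$ block. Put $Jx=[e_3,x]$. The adjugate of a symmetric $2\times2$ matrix $X$ is $X^*=JXJ^{-1}=\tr X-X$.

The first invariant manifold consists of the vertical rotations,
\[
\cN=\{\omega=ne_3,\ \gamma=\gamma_3e_3,\ s=b_3\gamma_3,\ n\gamma_3\neq0\}.
\]
Its points are equilibria. The functions $H=\frac12\Sigma_{33}n^2+gb_3\gamma_3$ and $G=\gamma_3^2$ are local coordinates on it. As normal coordinates we take $y=(\omega_1,\omega_2,\gamma_1,\gamma_2)$.

The second describes rolling on the equator,
\[
\cM=\{(\omega,\gamma,s)\in\cP:\ \omega=pe_3,\ \gamma_3=0\}\setminus\{p=\gamma_1\gamma_2=0\},
\]
with normal coordinates $y=(\omega_1,\omega_2,\gamma_3)$. The motion on $\cM$ is given by
\begin{equation}\label{onM}
(\Sigma_{33}+\ip rr)\,\dot p+\ip r{\dot r}\,p=g\ip{Jr}\gamma,\qquad \dot\gamma=-pJ\gamma .
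\end{equation}
The points removed are exactly those where this vector field, or the restriction of $dH\wedge dG$, vanishes. Thus the orbits in $\cM$ are locally the fibres of $(H,G)$.

The manifolds $\cN$ and $\cM$ are connected, being smooth Zariski open subsets of irreducible varieties. The same holds for the surface $T=\cM\cap\{p=0\}$ of turning points.

The following lemma is the classical lowest-order-term argument of Poincar\'e and Ziglin (see \cite{Zhang,Zig}).

\begin{lem}\label{l:lead}
Let $F$ be a holomorphic first integral independent of $H$ and $G$, and let $V$ be $\cN$ or $\cM$. Then the normal variational equations along $V$ have a first integral $\Phi(q,y)\not\equiv0$ that is holomorphic in $q\in V$ and is a homogeneous polynomial of some degree $k\geq1$ in $y$.
\end{lem}

\begin{proof}
Near each point of $V$ we have $F|_V=f(H,G)$ for a unique germ $f$. By uniqueness, the Taylor coefficients in $y$ of the first integral $F-f(H,G)$ are holomorphic on all of $V$. The constant term vanishes. Not all the others vanish, since $F$ is independent of $H$ and $G$ and $\cP$ is connected.

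Let $\Phi$ be the non-zero homogeneous term of lowest degree $k$. The equations have the form $\dot q=X(q)+O(y)$, $\dot y=Y(q)y+O(y^2)$. The terms of degree $k$ in $\frac{d}{dt}(F-f(H,G))=0$ give $\partial_q\Phi\cdot X+\partial_y\Phi\cdot Yy=0$.
\end{proof}

\begin{rem}\label{r:scale}
Multiplying $(\gamma,s)$ by $c>0$ does not change $r$, so it has the same effect as multiplying $g$ by $c$. Since $g>0$ is arbitrary and does not enter \eqref{hyp}, any chosen level $G=l>0$ can be normalized to $l=1$.
\end{rem}

\section{Non-existence of additional analytic first integrals in the triaxial case}\label{s:tri}

We linearize \eqref{EQ} at $\omega=ne_3$, $\gamma=e_3$. Put $w=(\omega_1,\omega_2)^T$, $x=(\gamma_1,\gamma_2)^T$ and
\[
A=\Sigma+b_3^2,\qquad S=\Sigma_{33}+B-A,\qquad E=\frac g{b_3}(B-b_3^2).
\]
To first order $r=-b_3e_3-Bx/b_3$, and the normal variational equations are
\[
A\dot w+nJ(A-\Sigma_{33})w-nB\dot x-n^2JBx=JEx,\qquad \dot x=J(w-nx).
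\]
For a solution proportional to $e^{\nu t}$, the second equation gives $w=(n-\nu J)x$. Since $\nu+nJ=J(n-\nu J)$, the first becomes $(L+E)x=0$, where
\[
L=(n-\nu J)(\nu AJ+nS)=\nu^2A^*+n\nu(AJ-JS)+n^2S .
\]
The determinants of the two factors of $L$ are
\[
\nu^2+n^2\qquad\text{and}\qquad \nu^2\det A+\Sigma_{12}(b_2^2-b_1^2)\,n\nu+n^2\det S .
\]
The matrix $E$ is diagonal, while $AJ-JS$ has zero diagonal. So the characteristic polynomial $\chi=\det(L+E)/\det A$ has the classical form (cf.\ \cite{Bondi,Kar,Markeev})
\begin{equation}\label{chi}
\chi(\nu,n)=(\nu^2+n^2)(\nu^2+a_1n\nu+a_2n^2)+a_3\nu^2+a_4n^2+a_5 .
\end{equation}
Here the $a_j$ are real, and $a_1=\Sigma_{12}(b_2^2-b_1^2)/\det A\neq0$.

\begin{prop}\label{p:nonres}
Let $b_3\neq b_1,b_2$. For all but countably many small $n$, the four roots of $\chi$ are distinct and satisfy no non-trivial linear relation with non-negative integer coefficients.
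\end{prop}

\begin{proof}
At $n=0$ the squares of the roots are the eigenvalues of $-(A^*)^{-1}E$. This matrix is invertible because $b_3\ne b_1,b_2$. It is diagonalizable because $A^*$ is positive definite, and it is not scalar because $\Sigma_{12}\neq0$. So the four roots are simple and non-zero, and they are holomorphic in $n$ near $0$.

Since $\chi(-\nu,-n)=\chi(\nu,n)$, we can label the roots $\nu_j(n)$ and $-\nu_j(-n)$, $j=1,2$. Then
\[
\chi=(\nu^2-u_1\nu+v_1)(\nu^2-u_2\nu+v_2),\qquad u_j=\nu_j(n)-\nu_j(-n),\quad v_j(0)\neq0 .
\]
Comparison with \eqref{chi} gives
\begin{equation}\label{coef}
\begin{gathered}
u_1+u_2=-a_1n,\qquad u_1v_2+u_2v_1=-a_1n^3,\\
v_1+v_2+u_1u_2=(1+a_2)n^2+a_3 .
\end{gathered}
\end{equation}

There are countably many possible relations, and each holds either identically or at isolated values of $n$. Suppose that one holds identically. Its odd part in $n$ is $m_1u_1+m_2u_2=0$, with integers $m_j\geq0$ not both zero. Together with the first equation in \eqref{coef}, this gives $u_j=c_jn$ with real constants $c_1\neq c_2$. Solving the other two equations for $v_1,v_2$, we find that these are real polynomials of degree at most $2$.

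Thus $\chi$ is a product of two real quadratic polynomials in $(\nu,n)$. Its quartic part is divisible by $\nu^2+n^2$, which is irreducible over $\R$. So one factor, say the first, has quadratic part $\nu^2+n^2$. Then $u_1=0$, and \eqref{coef} gives $v_1=n^2$. This contradicts $v_1(0)\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for $b_3\neq b_1,b_2$]
Suppose that there is an additional integral, and apply Lemma \ref{l:lead} to $\cN$. Choose $\gamma_3>0$ for which $\Phi$ does not vanish identically in $(n,y)$, and normalize $\gamma_3=1$ by Remark \ref{r:scale}. Then choose $n>0$ as in Proposition \ref{p:nonres}, such that $\Phi$ is a non-zero polynomial in $y$.

In eigencoordinates, the linearized flow multiplies each non-constant monomial by $e^{ct}$, where $c$ is a non-trivial combination of the roots of $\chi$ with non-negative integer coefficients. Since $c\neq0$, the polynomial $\Phi$ cannot be invariant. This is a contradiction.
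\end{proof}

\begin{rem}
Only real rotations were used. For a triaxial ellipsoid the same proof therefore excludes additional real analytic integrals on the real phase space $s>0$.
\end{rem}

\section{The variational equations and their monodromy}\label{s:var}

We now linearize \eqref{EQ} along $\cM$. Put $w=(\omega_1,\omega_2)^T$, $z=\gamma_3$ and $\zeta=r_3=-b_3^2z/s$. Let $W=\Sigma+Jr\otimes Jr$ be the upper block of $U$. The normal variational equations are $\dot z=\ip{J\gamma}w$ and
\begin{multline}\label{NVE}
W\dot w+pJ(\Sigma-\Sigma_{33})w+\ip r{\dot r}w-(\ip rw+p\zeta)(\dot r+pJr)\\
=\zeta\dot p\,r+gJ(\zeta\gamma-zr).
\end{multline}
The reversibility of \eqref{EQ} gives the symmetry $(t,p,w,z)\mapsto(-t,-p,-w,z)$. We write $C(w,z)=(-w,z)$.

We have $J\xi=-i\xi$, $\ip\xi{r_0}=-1$ and $\ip{r_0}{r_0}=b_1^2+b_2^2$. Hence \eqref{onM} has the orbit
\[
\Gamma:\qquad \gamma=s\xi,\quad r=r_0,\quad s=\frac{\kappa(1-p^2)}{2g},\quad p\in\C\setminus\{\pm1\},
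\]
with $\dot p=\frac i2(p^2-1)$ and $\dot s=ips$. On $\Gamma$ the matrix $W$ is constant, with $\det W=d\ne0$ and $W^*=\kappa+\delta-W$. The variational equations become
\begin{equation}\label{onG}
W\dot w+pJ(W-\kappa)w=\zeta\,(p^2Jr_0+sv),\qquad \dot\zeta=-ip\zeta+ib_3^2\ip\xi w,
\end{equation}
where $v$ is a constant vector whose value we do not need.

Take $p$ as the independent variable. The only finite singularities of \eqref{onG} are then simple poles at $p=\pm1$. In the variables $(w,p\zeta)$ the coefficients of the system in $p$ are $O(1/p)$, so it has at most a simple pole at infinity.

\begin{prop}\label{p:exp}
The residue matrix of \eqref{onG} at $p=1$ has the eigenvalues $\lambda_1,\lambda_2,\lambda_3$.
\end{prop}

\begin{proof}
Put $N=i\lambda W+J(W-\kappa)$. The eigenvalue equations are $Nw=\zeta Jr_0$ and $(\lambda+1)\zeta=b_3^2\ip\xi w$. Their determinant is
\[
(\lambda+1)\det N-b_3^2\ip\xi{(\adj N)Jr_0}.
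\]
Since $W^*J=JW$, the term of $\det N$ linear in $\lambda$ is $i\lambda\tr\big(JW(W-\kappa)\big)=0$. Hence $\det N=(1-\lambda^2)d-\kappa\delta$.

Next, $\adj N=i\lambda W^*+(\delta-W)J^{-1}$ and $Wr_0=\Sigma r_0$. Therefore
\[
\ip\xi{(\adj N)Jr_0}=\ip\xi{i\lambda J\Sigma r_0+(\delta-\Sigma)r_0}=-(\lambda+1)\ip\xi{\Sigma r_0}-\delta .
\]
So the determinant is $-P(\lambda)$.
\end{proof}

We recall a standard fact \cite[Ch.~4]{CL}. Let a linear system have at most a simple pole at $u=0$. The eigenvalues of its local monodromy are the numbers $e^{2\pi i\lambda}$, with $\lambda$ an eigenvalue of the residue. If $e^{2\pi i\lambda}$ is a simple eigenvalue, the corresponding solutions $X$ of the system and $Y$ of the adjoint system are $u^{\lambda}$ and $u^{-\lambda}$ times holomorphic vectors. In particular, $X\otimes Y$ is holomorphic at $u=0$.

Let $M$ be the monodromy of \eqref{onG} around $p=1$, with base point $p=0$. By symmetry, the monodromy around $p=-1$ is $CMC$. The eigenvalues of $M$ are $\mu_j=e^{2\pi i\lambda_j}$. From now on we assume \eqref{hyp}. Then the numbers $h_j=\log|\mu_j|$ are non-zero and distinct. Their sum is zero, because $\sum\lambda_j=-1$.

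\begin{prop}\label{p:perm}
The involution $C$ does not permute the three eigenlines of $M$.
\end{prop}

\begin{proof}
Suppose that it does. Then it fixes one of them, say the first, and $CMC$ is $\diag(\mu_1,\mu_2,\mu_3)$ or $\diag(\mu_1,\mu_3,\mu_2)$. The monodromy $MCMC$ along a large circle has the eigenvalue $\mu_1^2$ on the first line. This eigenvalue is simple, since $2h_1$ differs from $2h_2$, $2h_3$ and $h_2+h_3$.

Let $X=(w,\zeta)$ be the solution on the first eigenline. Let $Y=(\hat w,\hat\zeta)$ be the adjoint solution that annihilates the other two. By the fact above, $X\otimes Y$ is entire, and in the variables $(w,p\zeta)$ it is bounded at infinity. Its block $\zeta\hat w$ is thus entire and $O(1/p)$, so it vanishes. Hence $\zeta\equiv0$ or $\hat w\equiv0$. In the second case the $\zeta$-components of the other two eigensolutions vanish. In both cases \eqref{onG} has a non-zero solution with $\zeta\equiv0$.

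For such a solution $\ip\xi w=0$, so $w=\varphi\xi$ with a scalar function $\varphi$. Since $J(W-\kappa)\xi=-i(\delta-W)\xi$, the first equation in \eqref{onG} reads
\[
(\dot\varphi+ip\varphi)\,W\xi=ip\delta\varphi\,\xi .
\]
Now $\ip\xi\xi=0$, while $\ip\xi{W\xi}=\ip\xi{\Sigma\xi}-1$ has imaginary part $2\Sigma_{12}/(b_1^2-b_2^2)\neq0$. So $\xi$ and $W\xi$ are independent, and $\varphi=0$ because $\delta>0$. This is a contradiction.
\end{proof}

\section{Non-existence of additional analytic first integrals in the spheroidal case}\label{s:sph}

Suppose that there is an additional integral, and apply Lemma \ref{l:lead} to $\cM$. We multiply $\Phi$ by its image under the reversing symmetry, and again call the product $\Phi$ and its degree $k$. Then $\Phi(q,\cdot)$ is $C$-invariant at every turning point $q\in T$.

\begin{prop}\label{p:two}
For all $q\in T$ outside a proper analytic subset,
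\begin{equation}\label{two}
\Phi(q,\cdot)=\ell_1^{\alpha_1}\ell_2^{\alpha_2},\qquad \alpha_1>\alpha_2>0,
\end{equation}
with independent linear forms $\ell_1,\ell_2$. Each $\ell_j$ is either a multiple of $z$ or a form in $w$ alone.
\end{prop}

\begin{proof}
Let $q_0$ be the point $p=0$ of $\Gamma$. Since $\dot p\neq0$ at $q_0$, the orbits through $T$ fill an open subset of $\cM$, so $\Phi|_T\not\equiv0$. For the same reason $(p,H,G)$ are coordinates on $\cM$ near $q_0$. Hence, for $q\in T$ near $q_0$, the loop around $p=1$ lifts to a closed path on the orbit of $q$. Its monodromy $M(q)$ is close to $M$ and preserves $\Phi(q,\cdot)$.

Let $\mu_j$ and $h_j$ now refer to $M(q)$. The following open conditions hold at $q_0$, and therefore at $q$:
\begin{itemize}
\item $C$ does not permute the eigenlines of $M(q)$;
\item the numbers $h_i$ and $h_i+h_j$ are non-zero;
\item the six differences $h_i-h_j$, $i\neq j$, are non-zero and distinct.
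\end{itemize}
Take such a $q$ with $\phi=\Phi(q,\cdot)\neq0$, and use eigencoordinates $x_1,x_2,x_3$ of $M(q)$.

Let $\mathfrak g$ be the space of matrices $Z$ such that $\phi$ is constant along the vector field $Zx$. It is stable under conjugation by $M(q)$ and by $C$. Every monomial $x^\alpha$ of $\phi$ satisfies $\sum\alpha_jh_j=0$, so $\mathfrak g$ contains $D=\diag(h_1,h_2,h_3)$. It then contains $CDC$, which is not diagonal by the first condition.

Conjugation by $M(q)$ fixes the diagonal matrices. It multiplies the off-diagonal matrix units $E_{ij}$ by the distinct numbers $\mu_i/\mu_j\ne1$. Hence $\mathfrak g$ contains some $E_{ij}$, that is, $\partial\phi/\partial x_i=0$. Say $i=3$. The equations $\alpha_1+\alpha_2=k$ and $\alpha_1h_1+\alpha_2h_2=0$ leave a single monomial. Its exponents are positive and unequal by the second condition. This proves \eqref{two} on an open subset of $T$.

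The forms \eqref{two} of degree $k$ with arbitrary $\ell_1,\ell_2$ make up a closed algebraic set, and the powers $\ell^k$ make up a closed algebraic subset. As $T$ is connected, $\Phi(q,\cdot)$ lies in the first set for every $q$, and in the second only on a proper analytic subset of $T$. Finally, $\alpha_1\ne\alpha_2$ forces $\ell_j\circ C=\pm\ell_j$, which is the last assertion.
\end{proof}

We finish by testing \eqref{two} on small real oscillations. The obstruction is the familiar one: rocking creates angular momentum about the vertical (cf.\ \cite{Markeev}).

\begin{proof}[Proof of Theorem \ref{main} for $b_3\in\{b_1,b_2\}$]
Let $e\in\{e_1,e_2\}$ satisfy $Be=b_3^2e$. Put $\eta=Je$, so that $B\eta=(b_3^2+\Delta)\eta$ with $\Delta\neq0$. We consider real points of $\cM$ with $\gamma$ near the direction $e$, on the sheet where $s$ has the sign of $\Delta$.

The exceptional set of Proposition \ref{p:two} has measure zero in the real part of $T$, hence in almost every real level curve $G=l$. By Remark \ref{r:scale} we may assume that $G=1$ is such a level. With $\theta=\ip\gamma\eta$ we then have
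\[
s^2=b_3^2+\Delta\theta^2,\qquad r=-(b_3^2\gamma+\Delta\theta\eta)/s .
\]
So $H$ has a non-degenerate minimum at $\theta=p=0$. The body oscillates between two turning points $q,q'$ with $\theta=\pm\eps$, and the travel time tends to some $\tau>0$ as $\eps\to0$. On this arc
\[
\theta,\ p,\ \dot p,\ \dot r=O(\eps),\qquad \dot s,\ \ip r{\dot r}=O(\eps^2),
\]
and $\int p^2dt$ has exact order $\eps^2$. We take $\eps$ small and such that Proposition \ref{p:two} applies at $q$ and $q'$. Let $\Psi$ be the solution operator of the variational equations from $q$ to $q'$. Then $\Phi(q',\Psi y)=\Phi(q,y)$.

As $\eps\to0$ these equations tend to $\dot w=0$, $\dot z=\ip\eta w$. Hence $z\circ\Psi^{\pm1}$ tends to $z\pm\tau\ip\eta w$, and is neither a multiple of $z$ nor a form in $w$ alone. It follows that $z$ divides neither $\Phi(q',\cdot)$ nor $\Phi(q,\cdot)$. At both ends, then, $\ell_1$ and $\ell_2$ are forms in $w$, and their common kernel is the line $w=0$. Therefore \emph{$\Psi$ preserves the line $w=0$}.

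We show that this is false. Consider the solution with $w=0$, $z=1$ at $q$. It satisfies $w=O(\eps)$ and $z=1+O(\eps)$. By \eqref{onM}, $g\Delta\theta/s=(\Sigma_{33}+b_3^2)\dot p+O(\eps^2)$. With $W_0=\Sigma+b_3^2\,\eta\otimes\eta$, equation \eqref{NVE} becomes
\[
W_0\dot w=(b_3^2\dot p-g\Delta\theta/s)\,e+O(\eps^2)=-\Sigma_{33}\,\dot p\,e+O(\eps^2).
\]
Integrating, we obtain $w=-\Sigma_{33}\,p\,W_0^{-1}e+O(\eps^2)$, and so
\[
\dot z=\ip\eta w+O(\eps^2)=cp+O(\eps^2),\qquad c=\pm\frac{\Sigma_{33}\Sigma_{12}}{\det W_0}\neq0 .
\]

By \eqref{EQ}, the vertical momentum $K=\ip{U\omega}\gamma$ obeys
\[
\dot K=\ip r{\dot r}\ip\omega\gamma+s\ip{\dot r}\omega .
\]
It vanishes on $\cM$, and its linear part $K_1$ in $(w,z)$ equals $\ip{Ww}\gamma$ at turning points. We have $s\dot r=(b_3^2+\Delta)p\eta+O(\eps^2)$ and $s\dot\zeta=-b_3^2\dot z+O(\eps^2)$. Hence
\begin{align*}
\dot K_1&=\ip r{\dot r}(\ip w\gamma+pz)+s\ip{\dot r}w+sp\dot\zeta\\
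&=\Delta\,p\dot z+O(\eps^3)=c\Delta\,p^2+O(\eps^3).
\end{align*}
Since $K_1=0$ at $q$, we get $K_1\neq0$ at $q'$ for small $\eps$. So $w\neq0$ at $q'$, and this contradiction completes the proof.
\end{proof}

\begin{rem}
The case \eqref{two} needs an argument beyond the symmetry of the monodromy group, which is what is invoked for it in Proposition 6 of the arXiv version of \cite{DT}. For example, take $M=\diag(\frac18,2,4)$ and the involution $Cx=(x_1,x_2,x_1-x_3)$. Then $M$ and $CMC$ are exchanged by $C$ and both preserve $x_1x_2^3$, but they do not commute.
\end{rem}

\section{Conclusion}

For a triaxial ellipsoid, non-integrability comes from the coefficient $a_1\ne0$ in \eqref{chi}, the same coefficient that distinguishes the two senses of spin. No numerical condition has to be checked.

Spheroids do require a second argument, because Proposition \ref{p:nonres} can fail for them. Let $b_3=b_2$ and $\Sigma_{22}-\Sigma_{33}=\Sigma_{12}^2/(\Sigma_{11}+b_2^2)$. Then the second column of $L+E$ vanishes at $\nu_0=-n\Sigma_{12}/(\Sigma_{11}+b_2^2)$. The other three roots of $\chi$ have the sum
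\[
-\nu_0\,\frac{\Sigma_{33}+b_1^2}{\Sigma_{33}+b_2^2}.
\]
When this fraction is rational, there is a resonance for every $n$.

We do not know whether \eqref{hyp} can be dropped for all spheroids. Our argument also leaves open the question of meromorphic first integrals, which is answered in part in \cite{DT}.

\end{document}
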